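\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theorem_int}{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand\pa{\partial}
\newcommand\db{\overline{\pa}}
\newcommand\ii{\sqrt{-1}\,}
\newcommand\ddb{\sqrt{-1}\,\pa\db}
\newcommand\bX{\overline{X}}
\newcommand\tX{\widetilde{X}}
\newcommand\tOm{\widetilde{\Omega}}
\newcommand\CI{\mathcal{C}^{\infty}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bbN{\mathbb N}
\newcommand\bbR{\mathbb R}
\newcommand\KE{\operatorname{KE}}
\newcommand\fc{\operatorname{fc}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\begin{document}
\title[Expansion of K\"ahler-Einstein metrics of finite volume]
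{A short proof of the expansion of K\"ahler-Einstein metrics of finite volume on quasiprojective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a smooth divisor in a projective manifold $\bX$ with $K_{\bX}+[D]>0$. Rochon and Zhang proved that the potential of the complete K\"ahler-Einstein metric on $\bX\setminus D$ is polyhomogeneous at $D$. We give a short proof, with the exponents and the coefficient of the first logarithmic term. Beyond the existence of the metric, it uses only the maximum principle, an interpolation inequality and finitely many eigenspaces of the Laplacian of $D$ at each step. The same tools give short proofs of their two theorems on divisors with normal crossings, including the one on the Ricci flow.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

A complete K\"ahler-Einstein metric is rarely explicit, and analysis on it usually begins with a description of its ends. On a strictly pseudoconvex domain, such a description was given by Lee and Melrose \cite{LM}, who expanded the potential of the Cheng-Yau metric \cite{CY} in powers and logarithms of a defining function. The corresponding theorem for metrics of finite volume on quasiprojective manifolds is due to Rochon and Zhang \cite{RZ}. Our purpose is to simplify its proof.

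Let $\bX$ be a projective manifold of dimension $n$, let $D=\sum D_i$ be a divisor with simple normal crossings, and put $X=\bX\setminus D$. Choose defining sections $s_i$ of the bundles $[D_i]$, Hermitian metrics with $\|s_i\|<1$, and a smooth volume form $\Omega$ on $\bX$. Set
\begin{equation}\label{int.1}
 x_i=\frac{-1}{\log\|s_i\|},\qquad x=\prod_i x_i,\qquad
 \tOm=\frac{x^2\,\Omega}{\prod_i\|s_i\|^2},\qquad \omega=\ddb\log\tOm .
\end{equation}
If $K_{\bX}+[D]>0$, then for suitable $\Omega$, and after multiplying the Hermitian metrics by a small constant, $\omega$ is the complete K\"ahler metric of Carlson and Griffiths \cite{CG}. Let $\cB=\CI_{\fc}(X)$ be the Cheng-Yau ring of functions which are bounded together with all their covariant derivatives. The existence theorem of Kobayashi \cite{Ko} and Tian and Yau \cite{TY}, based on \cite{CY}, provides a unique $u\in\cB$ such that
\begin{equation}\label{int.2}
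 \omega_{\KE}:=\omega+\ddb u \ \text{ is bi-Lipschitz to }\omega,\qquad \omega_{\KE}^n=e^u\,\tOm .
\end{equation}
In particular $\Ric(\omega_{\KE})=-\omega_{\KE}$.

Suppose that $D$ is smooth. Schumacher \cite{Sch} showed that in the directions tangent to $D$, the metric $\omega_{\KE}$ converges to the K\"ahler-Einstein metric $\omega_D$ of $D$. Higher order terms were studied by Wu \cite{Wu}, and the full expansion, which in general contains logarithms, is \cite[Theorem~3]{RZ}. As the question is local near each component, we state it for $D$ connected (see Remark~\ref{fa.r}). Let $\pi$ be the projection of a tubular neighborhood onto $D$, let $N_D$ be the normal bundle, and let $\Delta_D=\tr_{\omega_D}\ddb$. Let $\Gamma\subset\{0\}\cup[1,\infty)$ be the additive monoid generated by the numbers
\[
 z_\lambda=-\tfrac12+\sqrt{\tfrac94+2\lambda},\qquad \lambda\in\operatorname{Spec}(-\Delta_D).
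\]
Note that $z_0=1$. An \textbf{index set} is a set of pairs $(z,k)\in[0,\infty)\times\bbN_0$, finite in each range $z\le N$, and stable under adding $1$ to $z$ and under lowering $k$.

\begin{theorem_int}[Rochon-Zhang]\label{main}
Suppose $D$ is smooth and $K_{\bX}+[D]>0$. There are an index set $E\subset\Gamma\times\bbN_0$ and functions $a_{z,k}\in\CI(D)$ such that, near $D$ and for every $N$,
\[
 u-\sum_{(z,k)\in E,\ z\le N}(\pi^*a_{z,k})\,x^z(\log x)^k\in x^N\cB .
\]
The only elements of $E$ with $z\le1$ are $(0,0)$, $(1,0)$ and $(1,1)$. The coefficient of $x\log x$ is the constant
\[
 a_{1,1}=\frac{2(n-1)}{3}\,\frac{K_D^{n-2}\cdot N_D}{K_D^{n-1}},
\]
read as $0$ when $n=1$.
\end{theorem_int}

The proof in \cite{RZ} starts from Schumacher's theorems and applies the Fredholm theory, the relative index theorem and the regularity theory of Melrose's $b$-calculus \cite{Me}. The simplest proof we know of, and the closest to ours, is that of Jiang and Shi \cite{JS}. They normalize $\omega$ by Schumacher's extension theorem, use Schauder estimates, and compute the linearized operator in holomorphic and then in tubular coordinates. They then separate variables, solving an ordinary differential equation for every eigenfunction of $\Delta_D$ and controlling the convergence of the resulting series.

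Our argument rests on three observations.
\begin{enumerate}
\item All derivatives of $u$ are bounded from the start. By interpolation, a decay estimate in $L^2(D)$ therefore implies almost the same decay for every derivative. No elliptic estimate is needed.
\item Only finitely many eigenfunctions matter at a given order. The others can be treated all at once, since the square of their total $L^2(D)$ norm is a subsolution of one ordinary differential equation. No series has to be summed.
\item The function $x\pa_xu$ satisfies the linearized equation up to $O(x)$, so it decays by the maximum principle. This starts the expansion and produces $\omega_D$. Schumacher's theorems and the normalization of $\omega$ are not needed.
\end{enumerate}
Averaging over circles and improving the expansion one step at a time are taken from \cite{RZ}. The treatment of an individual eigenfunction and the description of the exponents by $\Gamma$ are as in \cite{JS}, and both papers use barriers. The other devices are classical: interpolation inequalities \cite{Ni}, differential inequalities for norms on the cross-sections of a cylinder \cite{AN}, and the removal of terms of an expansion by polynomials in $x\pa_x$ \cite{Me}.

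The paper \cite{RZ} contains two more theorems, in which $D$ may have normal crossings. One extends Schumacher's result. The other says that the K\"ahler-Ricci flow preserves smoothness up to the boundary, refining a result of Lott and Zhang \cite{LZ}; see \cite{Am} for other geometries. Both follow from the third observation, and we include their proofs (Theorems~\ref{nc.KE} and~\ref{nc.RF} below).

Three elementary lemmas are collected in \S~\ref{fs.0}. In \S~\ref{cy.0} we transfer the Monge-Amp\`ere equation to a cylinder over $D$. The linear regularity result is proved in \S~\ref{br.0}, and Theorem~\ref{main} is deduced in \S~\ref{fa.0}. Normal crossings and the Ricci flow are the subject of \S~\ref{nc.0}, which plays no role in the proof of Theorem~\ref{main}.

\numberwithin{equation}{section}
\section{Functions with bounded derivatives on quasiprojective manifolds}\label{fs.0}

Near a point lying on exactly $D_1,\dots,D_k$, consider smooth complex-valued coordinates $(\xi_1,\dots,\xi_k,y)$ on $\bX$, where each $\xi_i$ is a smooth non-vanishing multiple of a holomorphic defining function of $D_i$. We use finitely many such charts, each relatively compact in a larger one. Write $\xi_i=\exp(-1/r_i+\ii\theta_i)$. The \textbf{frame} of the chart consists of the vector fields
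\[
 r_i\pa_{r_i},\qquad r_i^{-1}\pa_{\theta_i},\qquad \pa_{y_j},\qquad \pa_{\bar y_j}.
\]
A function is in $\cB$ when it is bounded together with all its iterated frame derivatives. This is the usual description of the Cheng-Yau ring, the frame being adapted to a product of Poincar\'e cusps with a flat factor. We say that a form is in $\cB$ if its coefficients in the frame are.

The dual coframe is spanned by $r_i\,d\xi_i/\xi_i$, $dy_j$ and their conjugates. Since $\xi_i$ and $d\xi_i$ lie in $r_i^m\cB$ for all $m$, smooth forms on $\bX$ are in $\cB$. For a second chart, $d\xi_i'/\xi_i'-d\xi_i/\xi_i$ is smooth and $r_i/r_i'=1-r_i\log|\xi_i'/\xi_i|$. The two coframes are thus related by matrices with entries in $\cB$, so that $\cB$ does not depend on the chart. In the same way $r_i/x_i\in1+x_i\cB$. Using a holomorphic chart, we see that $\pa$ and $\db$ preserve each space $x^b\cB$.

When $D$ is smooth, we also work on the cylinder $\cZ=D\times(0,\epsilon]$, with second coordinate $x$ and $\epsilon<1$. We put $T=x\pa_x$, and define $\cB(\cZ)$ using $T$ and the vector fields on $D$.

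The first lemma is \cite[Lemma~6.1]{RZ}; we recall its proof.

\begin{lemma}\label{fs.1}
Let $f\in\cB$, and let $\bar f$ be its average in $\theta_i$. Then $f-\bar f$ and $\pa_{\theta_i}f$ belong to $r_i^m\cB$ for every $m$.
\end{lemma}
\begin{proof}
A function $g$ of mean zero on a circle satisfies $\sup|g|\le(2\pi)^m\sup|\pa_\theta^mg|$. Apply this to the two functions and to their frame derivatives. All of them have mean zero, because the frame is invariant under rotation, and their $m$th derivatives in $\theta_i$ are $O(r_i^m)$.
\end{proof}

\begin{lemma}\label{fs.2}
Let $\rho$ be $x$ or one of the $x_i$. If $f\in\rho^{-N}\cB$ for some $N$ and $f=O(\rho^b)$, then $f\in\rho^c\cB$ for all $c<b$. The same holds on $\cZ$, where it suffices to assume that $\|f(\cdot,x)\|_{L^2(D)}=O(x^b)$.
\end{lemma}
\begin{proof}
On a fixed ball $B\subset\bbR^d$ centered at $0$, for $k<m$ and $0<h\le1$, we have
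\[
 |\nabla^kf(0)|\le C_m\Big(h^{-k-d/2}\|f\|_{L^2(B)}+h^{m-k}\sup_B|\nabla^mf|\Big).
\]
Indeed, after rescaling $hB$ to $B$, this follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $m$. Use it about a point $p$ in the coordinates $(\log r_i,\,r_i(p)\theta_i,\,y)$, with the angles unwrapped, or in the coordinates $(\log x,y)$ on $\cZ$. On $B$, the weight $\rho$ is comparable to $\rho(p)$, and frame derivatives are comparable to coordinate derivatives. For $\rho(p)\le1$ and $h=\rho(p)^\eta$, the right side is at most
\[
 C\big(\rho(p)^{b-\eta(k+d/2)}+\rho(p)^{\eta(m-k)-N}\big).
\]
Take $\eta$ small and then $m$ large.
\end{proof}

\begin{lemma}\label{fs.3}
Work on $\cZ$ or on $(0,\epsilon]$ with $\rho=x$, or on $X$ with $\rho=x_i$. Let $P$ be a linear differential operator such that $Pg\le0$ at every interior maximum of $g$. Suppose that $\Lambda,b>0$ satisfy
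\[
 P\rho^b\le\tfrac{\Lambda}{2}\rho^b,\qquad Px^{-b}\le\tfrac{\Lambda}{2}x^{-b}.
\]
If $f$ is bounded and $(P-\Lambda)f\ge-C\rho^b$, then $f\le C'\rho^b$.
\end{lemma}
\begin{proof}
Choose $C'\ge2C/\Lambda$ so large that $f\le C'\rho^b$ on the boundary $x=\epsilon$, if there is one. For $\eta>0$, the function $g=f-C'\rho^b-\eta x^{-b}$ tends to $-\infty$ as $x\to0$ and satisfies $(P-\Lambda)g\ge0$. It has no positive maximum, so $g\le0$. Let $\eta\to0$.
\end{proof}

\section{The Monge-Amp\`ere equation on a cylinder}\label{cy.0}

Until the end of \S~\ref{fa.0}, $D$ is smooth and connected. We write $\equiv$ for equality modulo $\bigcap_mx^m\cB$.

Identify $[D]$ unitarily with $\pi^*N_D$ near $D$. Since $s$ vanishes transversally, it identifies a neighborhood of $D$ with a disc bundle in $N_D$. Let $(\zeta,y)$ be holomorphic coordinates with $D=\{\zeta=0\}$, and let $\xi$ be the coefficient of $s$ in a local unitary frame of $N_D$. Then $(\xi,y\circ\pi)$ is a chart as in \S~\ref{fs.0}, with $r=x$. We regard functions on $\cZ$ as rotation invariant functions on the punctured disc bundle. By Lemma~\ref{fs.1}, the average $v$ of $u$ over the circles satisfies
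\[
 v\in\cB(\cZ),\qquad u\equiv v .
\]
Because $\xi\equiv0$ and $d\xi\equiv0$, Taylor's formula gives $\beta\equiv\pi^*(\beta|_D)$ for every form $\beta$ which is smooth across $D$. In particular, $d(y\circ\pi)\equiv dy$. This is all we need to know about the failure of $\pi$ to be holomorphic.

Let $\Theta=-\ddb\log\|s\|^2$ be the curvature form of $[D]$, and put $\sigma=\pa\log x$. Then
\begin{equation}\label{cy.1}
 \sigma=\frac x2\Big(\frac{d\zeta}{\zeta}+\text{a smooth form}\Big),\qquad
 \ddb\log x=\ii\sigma\wedge\bar\sigma-\frac x2\,\Theta .
\end{equation}
We represent $(1,1)$-forms by their matrices in the coframe $(\sigma,dy^1,\dots,dy^{n-1})$, and use subscripts for derivatives along $D$. For $f\in\cB(\cZ)$ we have $\db f\equiv(Tf)\bar\sigma+f_{\bar k}\,d\bar y^k$. Applying $\ii\pa$ and using \eqref{cy.1}, we find that the matrix of $\ddb f$ is congruent to
\[
 H(f)-\frac x2\,(Tf)\diag(0,\Theta|_D),\qquad\text{where}\quad
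 H(f)=\begin{pmatrix}(T^2+T)f&Tf_{\bar k}\\ Tf_j&f_{j\bar k}\end{pmatrix}.
\]

Next write $\tOm=x^2\psi\,|\zeta|^{-2}\,\ii d\zeta\wedge d\bar\zeta\wedge\prod_j\ii dy^j\wedge d\bar y^j$, with $\psi$ smooth and positive. Then $\omega=\ddb\log\psi+2\ddb\log x$. The first term is a globally defined smooth form; call $\alpha$ its restriction to $D$. The matrix of $\omega_{\KE}$ is therefore congruent to
\begin{equation}\label{cy.2}
 M=\diag\big(2,\ \alpha-x(1+\tfrac12Tv)\Theta|_D\big)+H(v).
\end{equation}
This is a Hermitian form on the bundle $\mathbb C\oplus T^{1,0}D$ over $\cZ$. It is uniformly positive if $\epsilon$ is small. By \eqref{cy.1}, $\tOm\equiv4\psi|_D\,\ii\sigma\wedge\bar\sigma\wedge\prod_j\ii dy^j\wedge d\bar y^j$. Hence \eqref{int.2} becomes
\begin{equation}\label{cy.3}
 \det M\equiv\mu e^v,\qquad\text{where}\quad \mu=\frac{4\psi|_D}{n!},\quad \ddb\log\mu=\alpha .
\end{equation}

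\begin{proposition}\label{cy.4}
There is $\delta\in(0,1)$ such that $v=v_0+w$ with $v_0\in\CI(D)$ and $w\in x^\delta\cB(\cZ)$. The form $\omega_D=\alpha+\ddb v_0$ is the K\"ahler-Einstein metric of $D$.
\end{proposition}
\begin{proof}
Put $Pf=\tr(M^{-1}H(f))$. Since $T$ commutes with $H$, we have $TM-H(Tv)\in x\cB$. Applying $T$ to the logarithm of \eqref{cy.3} gives
\[
 (P-1)Tv=O(x).
\]
At a critical point of $f$, the matrix $H(f)$ is the complex Hessian of $f$ in the variables $(\tau,y)$, where $\log x=\tau+\bar\tau$. So $Pf\le0$ at an interior maximum. Moreover $|Px^{\pm b}|\le Cb\,x^{\pm b}$ for $0<b<1$. For small $b$, Lemma~\ref{fs.3} applied to $\pm Tv$ gives $Tv=O(x^b)$. By Lemma~\ref{fs.2}, $Tv\in x^\delta\cB(\cZ)$ for $0<\delta<b$. Now take $w=\int_0^x(Tv)\,dx/x$.

As $x\to0$, the matrix $M$ tends to $\diag(2,g)$, where $g$ is the matrix of $\omega_D$. Thus $g>0$ and $2\det g=\mu e^{v_0}$. Applying $\ddb\log$ yields $\Ric(\omega_D)=-\omega_D$.
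\end{proof}

We can now write $M=\diag(2,g)(1+A)$, with
\[
 A=\diag(2,g)^{-1}\Big(H(w)-x(1+\tfrac12Tw)\diag(0,\Theta|_D)\Big),
\]
and \eqref{cy.3} reads $\det(1+A)\equiv e^w$. Set $\kappa=\tr_{\omega_D}\Theta|_D$ and
\[
 L=\Delta_D+\tfrac12(T^2+T)-1 .
\]
Since $\tr A=Lw+w-\kappa x(1+\frac12Tw)$, we arrive at
\begin{equation}\label{cy.5}
 \begin{gathered}
 Lw\equiv\kappa x+Q(w),\\
 Q(w)=\tfrac12\kappa x\,Tw+(e^w-1-w)-\big(\det(1+A)-1-\tr A\big).
 \end{gathered}
\end{equation}
Only the following property of $Q$ will be used. When $e^w$ is replaced by a Taylor polynomial, $Q(w)$ becomes a finite sum of products of \emph{at least two} factors, with coefficients smooth on $D$. Each factor is $x$, $w$, or a derivative of $w$ with respect to $T$ and the variables of $D$.

\section{Boundary regularity for the model operator}\label{br.0}

Let $\cO^b=\bigcap_{c<b}x^c\cB(\cZ)$. Let $\cP$ be the algebra of finite sums of functions $a\,x^z(\log x)^k$ with $a\in\CI(D)$, $z\in\bbR$ and $k\in\bbN_0$. An element of $\cP$ lies in $\cO^b$ exactly when all its exponents satisfy $z\ge b$.

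\begin{lemma}\label{br.1}
Let $R\ne0$ be a polynomial with real roots, and let $f\in\CI(\cZ)$. If $R(T)f\in\cP+\cO^b$, then $f\in\cP+\cO^b$.
\end{lemma}
\begin{proof}
It suffices to treat $R(T)=T-z$. This operator maps $\cP$ onto itself, so we may assume that $h=(T-z)f\in\cO^b$. Take $x_0=0$ if $z<b$, and $x_0=\epsilon$ otherwise. Then
\[
 f=a\,x^z+x^z\int_{x_0}^xt^{-z}h(\cdot,t)\,\frac{dt}{t},\qquad a\in\CI(D).
\]
The last term and its derivatives along $D$ are $O(x^c)$ for every $c<b$. The equation gives the same bound for their $T$-derivatives.
\end{proof}

\begin{proposition}\label{br.2}
Let $b>0$. If $w\in\cB(\cZ)$ and $Lw\in\cP+\cO^b$, then $w\in\cP+\cO^b$.
\end{proposition}
\begin{proof}
Choose a polynomial $R\neq 0$ with real roots such that $R(T)$ annihilates the part of $Lw$ in $\cP$. As $T$ commutes with $L$, the function $f=R(T)w\in\cB(\cZ)$ satisfies $Lf\in\cO^b$. By Lemma~\ref{br.1}, it is enough to show that $f\in\cP+\cO^b$.

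Put $\Lambda=2b^2+b$ and decompose
\[
 f=\sum_{\lambda\le\Lambda}f_\lambda+f^\perp,
\]
where $f_\lambda$ is the projection of $f$ on the $\lambda$-eigenspace of $-\Delta_D$. The sum is finite. The projections have smooth kernels and commute with $T$ and $L$. Hence each piece lies in $\cB(\cZ)$ and is sent by $L$ into $\cO^b$.

We have $2Lf_\lambda=(T-z_\lambda)(T+1+z_\lambda)f_\lambda$, so $f_\lambda\in\cP+\cO^b$ by Lemma~\ref{br.1}.

For the remaining piece, consider the bounded function $\phi(x)=\|f^\perp(\cdot,x)\|^2$, where norms and inner products are those of $L^2(D)$. For $0<c<b$,
\begin{align*}
 (T^2+T)\phi&=2\|Tf^\perp\|^2+4\langle f^\perp,\,Lf^\perp+f^\perp-\Delta_Df^\perp\rangle\\
 &\ge4(1+\Lambda)\phi-4\|f^\perp\|\,\|Lf^\perp\|\\
 &\ge4\Lambda\phi-\|Lf^\perp\|^2\ \ge\ 4\Lambda\phi-Cx^{2c}.
\end{align*}
Since $(T^2+T)x^{\pm2c}\le2\Lambda x^{\pm2c}$, Lemma~\ref{fs.3} gives $\phi=O(x^{2c})$. By Lemma~\ref{fs.2}, $f^\perp\in\cO^b$.
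\end{proof}

\section{Full asymptotics of the K\"ahler-Einstein metric}\label{fa.0}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $u\equiv v_0+w$, we need only expand $w$. We proceed in two steps.

\medskip
\noindent\textbf{Step 1:} $w\in\cP+\cO^b$ for every $b$.

This holds for $b=\delta$ by Proposition~\ref{cy.4}. Suppose that $w=p+q$ with $p\in\cP$, $q\in\cO^b$ and $b\ge\delta$. Then $x$, $w$ and $p$ all lie in $\cO^\delta$. Let $Q_J$ be obtained from $Q$ by replacing the exponential with its Taylor polynomial of degree $J$. For large $J$ we have $Q(w)-Q_J(w)\in\cO^{b+\delta}$. Each term of $Q_J(p+q)-Q_J(p)$ has one factor in $\cO^b$ and another in $\cO^\delta$, while $Q_J(p)\in\cP$. So \eqref{cy.5} gives $Lw\in\cP+\cO^{b+\delta}$. By Proposition~\ref{br.2}, $w\in\cP+\cO^{b+\delta}$, and Step 1 follows by induction.

\medskip
\noindent\textbf{Step 2:} The exponents and the first term.

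The terms of $p$ with exponent less than $b$ are determined by $w$. Step 1 therefore gives an expansion
\[
 w\sim\sum_zx^zp_z(\log x),
\]
where the exponents satisfy $z\ge\delta$ and are finite in number in each bounded interval, and the $p_z$ are polynomials with coefficients in $\CI(D)$. The remainders are controlled with all their derivatives, so we may substitute in \eqref{cy.5} and compare coefficients. The coefficient of $x^z$ on the left is
\begin{equation}\label{fa.1}
 \big(\Delta_D+\tfrac12(z^2+z-2)\big)p_z+(z+\tfrac12)p_z'+\tfrac12p_z'' .
\end{equation}

Suppose that some exponent of $w$ is not in $\Gamma$, and let $z$ be the least one. Every exponent of $Q(w)$ is a sum of at least two numbers, each equal to $1$ or to an exponent of $w$. If such a sum were equal to $z$, the summands would be smaller than $z$, hence in $\Gamma$, and so would be $z$. Thus \eqref{fa.1} vanishes. The leading coefficient of $p_z$ is then an eigenfunction of $-\Delta_D$ with eigenvalue $\lambda=\frac12(z^2+z-2)$. This means that $z=z_\lambda\in\Gamma$, a contradiction.

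In particular, the exponents of $w$ are at least $1$ and those of $Q(w)$ are at least $2$. Hence
\[
 \Delta_Dp_1+\tfrac32p_1'+\tfrac12p_1''=\kappa .
\]
Denote the mean over $D$ by a bar. Averaging shows that the polynomial $\bar p_1'$ is the constant $\frac23\bar\kappa$. If $p_1-\bar p_1$ had positive degree, its leading coefficient would be a nonzero harmonic function of mean zero, which is impossible. So $p_1(t)=\frac23\bar\kappa\,t+a_{1,0}$. As $\omega_D$ represents $2\pi c_1(K_D)$ and $\Theta|_D$ represents $2\pi c_1(N_D)$,
\[
 \bar\kappa=(n-1)\frac{\int_D\Theta\wedge\omega_D^{n-2}}{\int_D\omega_D^{n-1}}=(n-1)\frac{K_D^{n-2}\cdot N_D}{K_D^{n-1}} .
\]
Finally, take $a_{0,0}=v_0$, and let $E$ be the smallest index set containing $(0,0)$, $(1,1)$ and the pairs which occur in the expansion of $w$.
\end{proof}

\begin{remark}\label{fa.r}
The proof takes place near one component of $D$, where it uses only \eqref{int.2} and the form $x^2\Omega/\|s\|^2$ of $\tOm$. It applies to each component of a disconnected smooth divisor, the factors coming from the other components being absorbed in $\Omega$. One may also expand in the function $x'$ defined by any other Hermitian metric. Indeed, $x=x'/(1+x'\beta)$ with $\beta$ smooth across $D$, so $\beta\equiv\pi^*(\beta|_D)$, and this substitution preserves the statement.

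By \eqref{cy.2}, the metric $\omega_{\KE}$ has an expansion of the same type, with leading term $\diag(2,g)$. If $\Omega$ is normalized so that $v_0=0$, as in \cite[\S7]{RZ}, then $u\in x^c\cB$ for all $c<1$.
\end{remark}

\section{Normal crossings and the Ricci flow}\label{nc.0}

We now allow $D$ to have normal crossings, and use holomorphic charts $(\zeta,y)$. The functions $(r,\theta,y)$, with $r_i\ge0$, are coordinates on a manifold with corners $\tX$, the logarithmic compactification of \cite{RZ}. Let $\cS=\cB\cap\CI(\tX)$, the space denoted there by $\CI_{\fc}(\tX)$. By Lemma~\ref{fs.1}, a smooth function $f$ on $\tX$ is in $\cS$ exactly when each $\pa_{\theta_i}f$ vanishes to infinite order at $r_i=0$. So $\cS$ is preserved by the frame and by the $\pa_{r_i}$.

We represent $(1,1)$-forms by matrices in the coframe $(r_i\,d\zeta_i/\zeta_i,\ dy^j)$. The dual vector fields are $V_i=\frac12(r_i\pa_{r_i}-\ii r_i^{-1}\pa_{\theta_i})$ and $\pa_{y_j}$, which we list together as $V_a$. The matrix $\cH(f)$ of $\ddb f$ has entries $V_a\overline V_bf$, except that
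\[
 \cH(f)_{ii}=\tfrac14\big((r_i\pa_{r_i})^2+r_i\pa_{r_i}+r_i^{-2}\pa_{\theta_i}^2\big)f .
\]
Thus $\cH$ is a polynomial of degree two in the frame, with constant coefficients. For $f\in\cS$, the $i$th row and column of $\cH(f)$ vanish at $r_i=0$. If a volume form has density $e^F$ in this coframe, then $\ddb$ of its logarithm has matrix
\begin{equation}\label{nc.1}
 G_P+\cH(F),\qquad G_P=\diag(\tfrac12,\dots,\tfrac12,0,\dots,0).
\end{equation}
A K\"ahler metric is \textbf{tame} if its matrix is uniformly positive, has entries in $\cS$, and at $r_i=0$ has $i$th row equal to a constant times the $i$th unit vector. These are the asymptotically tame polyfibred cusp K\"ahler metrics of \cite{RZ}, described in coordinates. The density $e^F$ of $\tOm$ has $F\in\cS$, so the metric $\omega$ of \eqref{int.1} is tame. Deleting the $i$th row and column at $r_i=0$ gives a metric $\omega_i$ on $D_i^\circ=D_i\setminus\bigcup_{j\ne i}D_j$.

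We need a global version of $\pa_{r_i}$. Patch the vector fields $|\zeta_i|\pa_{|\zeta_i|}=r_i^2\pa_{r_i}$ by a smooth partition of unity on $\bX$, using $0$ in charts away from $D_i$, and call the result $R_i$. By the chain rule, in a chart meeting $D_i$, the difference $R_i-r_i^2\pa_{r_i}$ is a combination of the $\zeta_j\pa_{\zeta_j}$, $\pa_{y_j}$ and their conjugates, with smooth coefficients vanishing on $D_i$. Hence $W_i=x_i^{-2}R_i$ satisfies
\begin{equation}\label{nc.2}
 W_i=(r_i/x_i)^2\,\pa_{r_i}+Y_i,
\end{equation}
where $r_i/x_i$ is a unit of $\cS$ and $Y_i$ is a combination of the frame with coefficients in $\cS$. In charts away from $D_i$, the first term is absent.

The following is \cite[Theorem~2]{RZ}.

\begin{theorem}\label{nc.KE}
Suppose $K_{\bX}+[D]>0$, and let $u$ solve \eqref{int.2}. There are $\nu>0$ and functions $u_i$ on $D_i^\circ$ such that $u-u_i\in x_i^\nu\cB$ in every chart meeting $D_i$, where $u_i$ is extended to be independent of $\zeta_i$. The form $\omega_i+\ddb u_i$ is the K\"ahler-Einstein metric on $D_i^\circ$ bi-Lipschitz to $\omega_i$.
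\end{theorem}
\begin{proof}
The matrix of $\omega_{\KE}$ is $M=G_P+\cH(F+u)$, and $n!\det M=e^{F+u}$. The vector field $T_i=r_i\pa_{r_i}$ commutes with every member of the frame except $r_i^{-1}\pa_{\theta_i}$. By Lemma~\ref{fs.1}, the commutator $[T_i,\cH]$ maps $\cB$ into $x_i\cB$. Also $T_iF\in x_i\cB$. Differentiating the equation therefore gives $(\Delta_{\KE}-1)T_iu\in x_i\cB$, where $\Delta_{\KE}=\tr_{\omega_{\KE}}\ddb$.

By \eqref{nc.2}, the global function $f=x_iW_iu\in\cB$ differs from $T_iu$ by an element of $x_i\cB$. So $(\Delta_{\KE}-1)f=O(x_i)$ on $X$. The forms $d\log x_j$ and $\ddb\log x_j$ are bounded, so Lemma~\ref{fs.3} applies to $\pm f$ for small $b$. By Lemma~\ref{fs.2}, $f$ and hence $T_iu$ lie in $x_i^\nu\cB$ for some $\nu>0$.

Integrating from $r_i=0$ gives $u-u_i\in x_i^\nu\cB$ with $u_i=\lim_{r_i\to0}u$. This limit is independent of $\theta_i$ by Lemma~\ref{fs.1}, so it is a well-defined function on $D_i^\circ$. At $r_i=0$, the matrix $M$ splits into the block $\frac12$ and the matrix $M_i$ of $\omega_i+\ddb u_i$. Thus $M_i$ is bounded and uniformly positive, and $\log\det M_i-F|_{r_i=0}-u_i$ is constant. By \eqref{nc.1} on $D_i^\circ$, this gives the Einstein equation.
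\end{proof}

Our last result is \cite[Theorem~1]{RZ}. As in \cite[\S4]{RZ}, it concerns the solution of the flow with bounded derivatives.

\begin{theorem}\label{nc.RF}
Let $\omega_0$ be tame and $\omega_t=-\Ric(\omega_0)+e^{-t}(\omega_0+\Ric(\omega_0))$. Suppose that on $[0,t_0]$ the forms $\widetilde\omega_t=\omega_t+\ddb u$ are K\"ahler and
\[
 \pa_tu=\log(\widetilde\omega_t^n/\omega_0^n)-u,\qquad u(0,\cdot)=0,
\]
with $u$ and its time derivatives bounded in $\cB$. Then $u(t,\cdot)\in\cS$ and $\widetilde\omega_t$ is tame for all $t\in[0,t_0]$.
\end{theorem}
\begin{proof}
By \eqref{nc.1}, the matrix $G_t$ of $\omega_t$ has entries in $\cS$ and satisfies the condition on rows. The matrix $M=G_t+\cH(u)$ is bounded, and its determinant is bounded below by the equation, so it is uniformly positive. It therefore suffices to prove that $u(t,\cdot)\in\cS$. All estimates below are uniform in $t$.

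Let $\cB_0=\bigcap_{\gamma>0}x^{-\gamma}\cB$. Let $\cB_m$ be the algebra of functions $g$ with $\pa_r^\beta g\in\cB_0$ for $|\beta|\le m$ in each chart. If $V$ is a member of the frame, $g\in\cB_{m-1}$ and $|\beta|=m$, then for some constant $c$,
\begin{equation}\label{nc.3}
 \pa_r^\beta Vg-(V+c)\,\pa_r^\beta g\in\cB_0 .
\end{equation}
Indeed, $\pa_r^\beta(r_i\pa_{r_i})=(r_i\pa_{r_i}+\beta_i)\pa_r^\beta$. The commutator of $\pa_r^\beta$ with $r_i^{-1}\pa_{\theta_i}$ is a combination of operators $r_i^{-k}\pa_{\theta_i}\pa_r^{\beta'}$ with $|\beta'|<m$, and $r_i^{-k}\pa_{\theta_i}$ preserves $\cB_0$ by Lemma~\ref{fs.1}. It follows from \eqref{nc.3} that the frame preserves each $\cB_m$.

We show by induction that $u\in\cB_m$, the case $m=0$ being given. Suppose $u\in\cB_{m-1}$. Then $M$ and, by the equation, $\pa_tu$ are in $\cB_{m-1}$. For $|\beta|=m$, the chain rule gives
\[
 \pa_r^\beta\log\det M-\tr(M^{-1}\pa_r^\beta M)\in\cB_0 .
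\]
Apply $\pa_r^\beta$ to the equation and use \eqref{nc.3} twice. With $\Delta_t=\tr_{\widetilde\omega_t}\ddb$, we find that $f=\pa_r^\beta u$ satisfies, for each $\gamma>0$,
\begin{equation}\label{nc.4}
 |(\pa_t-\Delta_t)f|\le C\big(|df|+|f|+x^{-\gamma}\big).
\end{equation}

Now consider the global function $\tilde f=W^\beta u$, with the $W_i$ applied in any fixed order. By \eqref{nc.2}, in a chart we have $\tilde f=af+q$ with $a$ a unit of $\cS$, or else $\tilde f=q$. Here $q$ is obtained from $u$ by a time-independent operator in which each term involves at most $m-1$ of the $\pa_{r_i}$, besides the frame and coefficients in $\cS$. So $q,\pa_tq\in\cB_0$, and $\tilde f$ satisfies \eqref{nc.4} on all of $X$, with a larger $C$. Moreover $\tilde f\in x^{-m}\cB$ and $\tilde f(0,\cdot)=0$.

For $K$ large and independent of $\eta>0$, the function $\phi=e^{Kt}(x^{-\gamma}+\eta x^{-m-1})$ satisfies
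\[
 (\pa_t-\Delta_t)\phi>C\big(|d\phi|+\phi+x^{-\gamma}\big).
\]
We have $|\tilde f|<\phi$ at $t=0$ and outside a compact subset of $X$. A first point of contact between $\pm\tilde f$ and $\phi$ would contradict \eqref{nc.4}. Letting $\eta\to0$, we get $\tilde f=O(x^{-\gamma})$ for every $\gamma>0$. By Lemma~\ref{fs.2}, $\tilde f\in\cB_0$. Hence $f\in\cB_0$, which completes the induction.

All derivatives of $u$ in the coordinates $(r,\theta,y)$ are thus $O(x^{-1/2})$. Integrating once in each $r_i$ shows that they are all bounded. So $u(t,\cdot)$ is smooth on $\tX$.
\end{proof}

\end{document}
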